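\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}

\title{Big Ramsey degrees of structures\\of subexponential growth}
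\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The profile of a relational structure counts its $n$-element substructures up to isomorphism.
  Ma\v sulovi\'c and Tolji\'c studied big Ramsey degrees of structures with a finite monomorphic
  decomposition, a special class of structures with polynomially bounded profile.
  We determine which countable structures with subexponential profile, in an arbitrary relational language,
  have finite big Ramsey degrees. Up to bi-embeddability, they are those that have a quantifier-free
  interpretation in the rationals equipped with their usual order and an order of type~$\omega$.
  Equivalently, they come from colored chains with nested convex equivalence relations
  that have finite rank. The range is optimal: for every $c > 1$ the characterization fails for some structure
  with profile $O(c^n)$. The proof rests on a structure theorem for $\omega$-categorical structures with
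  subexponential profile, which also shows that all such structures have finite big Ramsey degrees.

  \bigskip

  \noindent\textbf{Key Words and Phrases:} big Ramsey degrees, profile, countable chains, monomorphic decomposition, monadic stability

  \bigskip

  \noindent\textbf{AMS Subj.\ Classification (2020):} 05C55, 06A05, 03C35
\end{abstract}

\section{Introduction}

The countable chains (linear orders) with finite big Ramsey degrees are known.
The rationals are among them by the work of Laver and Devlin~\cite{devlin}, and a countable ordinal is
among them exactly when it lies below $\omega^\omega$~\cite{MS}. In general a countable chain has finite big
Ramsey degrees unless it is scattered of infinite Hausdorff rank~\cite{M-chains,DMN}.

Ma\v sulovi\'c and Tolji\'c~\cite{MT} took this analysis to structures with a finite monomorphic decomposition,
that is, to structures which are quantifier-free definable in a chain cut into finitely many intervals.
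The addendum~\cite{M-add} applies it to linearly ordered structures with eventually polynomial profile.
In a finite language, an ordered structure has either such a profile or one that grows at least exponentially.
Without an order there is much more below exponential growth. An equivalence relation can have
the partition function as its profile. A structure can also carry an order that is invisible on single points:
take $\QQ \times \{1,2\}$ with predicates for the two columns, the relation pairing $(q,1)$ with $(q,2)$,
and the relation consisting of all $((q,1),(q,2),(r,1),(r,2))$ with $q < r$.
This \emph{chain of pairs} has quadratic profile but no finite monomorphic decomposition.
The aim of this paper is to cover the whole subexponential range.

In Section~\ref{sec.layered} we consider \emph{layered structures}: those that are quantifier-free definable in a finitely colored
chain with finitely many nested convex equivalence relations. For them, finiteness of all big Ramsey degrees is
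equivalent to finiteness of the degrees of points and pairs, to a finite rank condition, and to
bi-embeddability with a structure interpretable in the rationals with an added order of type~$\omega$
(Theorem~\ref{thm.layered}). This covers all the structures with a finite monomorphic decomposition, and Fra\"\i ss\'e's Conjecture is not needed.
We also point out that the criterion of~\cite{MT}, which looks at each block separately, needs a
correction (Example~\ref{ex.blocks} and Corollary~\ref{cor.fmd}).

Our main result, Theorem~\ref{thm.main}, is in Section~\ref{sec.main}. It says that a countable structure of subexponential
growth has finite big Ramsey degrees if and only if it is layered and satisfies these equivalent conditions.
Nothing is assumed about the language, and neither an order nor any homogeneity is required.

The proof needs a structure theorem for $\omega$-categorical structures of subexponential growth, which occupies
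Section~\ref{sec.structure}. The closest earlier results are Pouzet's description of structures of polynomial growth~\cite{pouzet}
and the work of Simon~\cite{simon}, Braunfeld~\cite{braunfeld} and Bodor~\cite{bodor-growth} on $\omega$-categorical structures
with few \emph{orbits} on $n$-element sets. Having few orbits is a much stronger assumption than ours:
the chain of pairs has about $(1+\sqrt2)^n$ of them.

Finally, in Section~\ref{sec.sharp} we show that subexponential growth cannot be relaxed to growth $O(c^n)$ for any $c > 1$.

\section{Preliminaries}

\paragraph{Relational structures.}
The underlying set of a structure $\calS$ is $S$, and $\calS[Y]$ is the substructure induced on $Y \subseteq S$.
We call $Y$ a \emph{copy} of $\calS$ if $\calS[Y] \cong \calS$. A \emph{partial isomorphism} is an isomorphism between substructures.
Two structures are \emph{bi-embeddable} if each embeds into the other.
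The \emph{age} of $\calS$ is the class of finite structures that embed into it, and the \emph{profile} $\varphi_\calS(n)$ is the number
of $n$-element members of the age up to isomorphism.
All profiles in this paper take finite values. So there are finitely many quantifier-free types of each length, and
we may assume that languages are countable. We say that $\calS$ has \emph{subexponential growth} if $\varphi_\calS(n) = 2^{o(n)}$.

We abbreviate ``quantifier-free'' to ``qf''. A structure is \emph{qf-definable} in $\calX$ if it has the same underlying set
and each of its relations is defined in $\calX$ by a qf-formula without parameters. A sequence of tuples is \emph{(qf-)indiscernible over $W$}
if any two of its finite increasing subsequences of the same length have the same (qf-)type over~$W$.

\paragraph{Big Ramsey degrees.}
For finite $\calA$, the \emph{big Ramsey degree} $T(\calA,\calS)$ is the least $t$ such that for every finite coloring of the set
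$\Emb(\calA,\calS)$ of embeddings there is a copy $Y$ of $\calS$ with at most $t$ colors on $\Emb(\calA,\calS[Y])$; it is $\infty$ if there is no such~$t$.
Define $t_n(\calS)$ in the same way, using colorings of $S^n$ and counting the colors on~$Y^n$.
The set $S^n$ is a finite union of qf-types, and these can be treated one after another. Hence $t_n(\calS) < \infty$ if and only if
$T(\calA,\calS) < \infty$ for all $\calA$ with at most $n$ elements. If this holds for all $n$, then $\calS$ \emph{has finite big Ramsey degrees}.
Bi-embeddable structures have the same numbers~$t_n$.

\paragraph{Chains.}
A chain is \emph{scattered} if $\QQ$ does not embed into it. A sum of scattered chains indexed by a scattered chain is scattered.
We use Hausdorff's theorem~\cite{hausdorff} in the following form. For every nonempty countable scattered chain $H$ there is a
tree of nonempty intervals of $H$, with root $H$ and no infinite branch, whose leaves are the singletons and in which every other
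node is partitioned by its children, ordered as a subset of~$\ZZ$.

\begin{THM}[Laver, Devlin~\cite{devlin}]\label{thm.devlin}
  $t_n(\QQ) < \infty$ for all $n$.
\end{THM}

\begin{THM}[\cite{M-chains,DMN}]\label{thm.chains}
  A countable chain has finite big Ramsey degrees if and only if it is non-scattered or has finite Hausdorff rank.
\end{THM}

\paragraph{Well-quasi-orders.}
The downward closed subsets of a well-quasi-order (wqo) $A$ are well-founded under inclusion. An \emph{ideal} is a nonempty
directed downward closed set. Finite words over $A$ are quasi-ordered by letting $s \le t$ if $s$ is letter by letter below a subsequence of~$t$.

\begin{THM}[Higman~\cite{higman}; Jullien, Kabil and Pouzet~\cite{KP}]\label{thm.words}
  If $A$ is a wqo then so is $A^*$. Every downward closed subset of $A^*$ is a finite union of finite concatenations of sets of
  the forms $D^*$ and $I \cup \{\text{empty word}\}$, where $D \subseteq A$ is downward closed and $I \subseteq A$ is an ideal.
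\end{THM}

\paragraph{Model theory.}
We refer to~\cite{hodges} for the following standard facts. A countable structure $\calM$ is \emph{$\omega$-categorical} if and only if
$\Aut(\calM)$ has finitely many orbits on each~$M^n$. In that case every invariant relation is first-order definable, and
every countable structure with the same age embeds into~$\calM$. Such an $\calM$ is \emph{model complete} if every orbit is defined
by an existential formula.

A formula $\rho(\bar x,\bar y)$ has the \emph{order property} if there are arbitrarily long sequences of tuples $\bar c_i, \bar d_i$ with
$\rho(\bar c_i,\bar d_j) \Leftrightarrow i<j$. A structure is \emph{monadically stable} (\emph{monadically NIP}) if all expansions of
models of its theory by unary predicates are stable (NIP). Each of these properties holds as soon as it holds for all reducts to finite sublanguages,
and passes to structures defined by first-order formulas on a subset of a unary expansion.

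\begin{THM}[Braunfeld and Laskowski {\cite[Theorems 1.1, 1.3 and Section 3]{BL}}]\label{thm.BL}
  $(a)$ A relational structure which is not monadically NIP has profile $\Omega(\lfloor n/k \rfloor!)$ for some~$k$.

  $(b)$ A monadically NIP structure in which no atomic formula has the order property is monadically stable.
\end{THM}

\begin{THM}[Lachlan~\cite{lachlan}, Bodor {\cite[Theorem 1.2]{bodor-stable}}]\label{thm.lachlan}
  The automorphism group of a countable $\omega$-categorical monadically stable structure contains a permutation group obtained from
  the group on one point by finitely many finite direct products and wreath products with $\mathrm{Sym}(\omega)$.
\end{THM}

By induction, the orbits of such a group on tuples are the qf-types with respect to a finite coloring and finitely many nested equivalence
relations. So the structure is qf-definable from this coloring and these relations.

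\section{Layered structures}\label{sec.layered}

\begin{DEF}
  Fix a finite set of colors and an integer $d \ge 1$. A \emph{layered chain} $\calX$ is a finite or countable chain together with a coloring of
  its points and equivalence relations $E_0 \subseteq E_1 \subseteq \dots \subseteq E_d$ whose classes are intervals, where
  $E_0$ is equality and $E_d = X^2$. A structure is \emph{layered} if it is qf-definable in a layered chain (for some set of colors and some $d$).
\end{DEF}

Substructures of layered structures are layered. Write $\delta(x,y)$ for the least $\ell$ with $(x,y) \in E_\ell$.
The \emph{sum} $\sum_{i \in I} \calX_i$ over a chain $I$ is the usual sum of colored chains, with $\delta = d$ between different summands.
For $1 \le \ell \le d$, the \emph{bracket} $[\calX]_\ell$ is obtained from $\calX$ by replacing $\delta$ with $\min(\delta,\ell)$.
Both operations preserve embeddability. A sum $\sum_{q \in \QQ} \calX_q$ is a \emph{shuffle} if each $\calX_q$ embeds into $\calX_r$ for a dense set of~$r$.

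\begin{DEF}
  Let $\RR_0$ consist of the layered chains with at most one point. Let $\RR_{n+1}$ consist of those that are bi-embeddable with a bracket, a finite sum,
  an $\omega$-sum, an $\omega^*$-sum or a shuffle of members of~$\RR_n$. The members of $\bigcup_n \RR_n$ have \emph{finite rank}.
\end{DEF}

\begin{DEF}
  Let $\calQ = (\omega, <, \sqsubset)$, where $<$ is the usual order and $(\omega,\sqsubset) \cong \QQ$.
  A structure $\calS$ is \emph{interpretable in $\calQ$} if, up to isomorphism, $S \subseteq \bigcup_{p \in P} \{p\} \times \omega^{k_p}$ for a finite set $P$
  and integers $k_p \ge 0$, and the following holds. Whether $(p,\bar a) \in S$ depends only on $p$ and the qf-type of $\bar a$ in $\calQ$, and the qf-type of
  $((p_1,\bar a_1), \dots, (p_n,\bar a_n))$ in $\calS$ depends only on $p_1, \dots, p_n$ and the qf-type of $\bar a_1 \dots \bar a_n$ in~$\calQ$.
\end{DEF}

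The use of an enumeration of $\QQ$ to treat scattered and dense parts at once is borrowed from the proof of the product theorem in~\cite{MT}.

\begin{PROP}\label{prop.interp}
  Every structure interpretable in $\calQ$ has finite big Ramsey degrees.
\end{PROP}
\begin{proof}
  Let $k \ge 1$ bound the $k_p$ and let $\chi$ be a finite coloring of~$S^n$. Color $(\bar a_1,\dots,\bar a_n) \in (\omega^k)^n$ by the partial function
  which sends $(p_1,\dots,p_n)$ to $\chi((p_1,\bar a'_1),\dots,(p_n,\bar a'_n))$, where $\bar a'_i$ consists of the first $k_{p_i}$ entries of~$\bar a_i$.
  By Theorem~\ref{thm.devlin} there is a $Y \subseteq \omega$ with $(Y,\sqsubset) \cong \QQ$ on which at most $t_{kn}(\QQ)$ such functions occur.
  Every nonempty open interval of $(Y,\sqsubset)$ contains arbitrarily large integers, so an embedding $\calQ \hookrightarrow \calQ[Y]$ can be built one point at a time.
  Applied to all coordinates it gives a self-embedding of $\calS$, on whose image $\chi$ takes at most $|P|^n t_{kn}(\QQ)$ colors.
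\end{proof}

\subsection{The case of finite rank}

We describe layered chains of finite rank by finite expressions. A \emph{term} is a finite, possibly empty, word of atoms. An \emph{atom} is a color or an expression
$$
  [t]_\ell, \qquad t^x, \qquad \textstyle\sum^{\lhd}_x t,
$$
where $t$ is a term, $1 \le \ell \le d$, $x$ is a variable and $\lhd$ is one of the orders $<$, $>$, $\sqsubset$ on~$\omega$.
The \emph{depth} of a term is the maximal number of nested operators in it.

Given an assignment $\nu$ of elements of $\omega$ to the variables, the \emph{value} $\|t\|_\nu$ is the following layered chain. A color denotes a point of
that color, a word denotes the sum of its atoms, and $[t]_\ell$ denotes the bracket. The atom $t^x$ denotes the sum of $\nu(x)$ copies of $\|t\|_\nu$, and
$$\textstyle
  \|\sum^{\lhd}_x t\|_\nu = \sum_{m \in (\omega,\lhd)} \|t\|_{\nu[x := m]}.
$$
We write $\|t\|$ when all the variables are set to~$0$. For example, if $d = 2$ and $a$ is a color, then $\|\sum^<_x [a^x]_1\|$ has
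one $E_1$-class of each positive finite size.

Quasi-order terms as words of atoms, where a color is comparable only with itself, and one compound atom is below another
if they have the same outer operator and the argument of the first is below that of the second. Then $s \le t$ implies $\|s\|_\nu \hookrightarrow \|t\|_\nu$.
By Theorem~\ref{thm.words} and induction, the terms of bounded depth over a finite set of variables form a wqo.

If $x$ occurs in a term $\tau$ only as an exponent, its \emph{instance} $\tau(m)$ is obtained by replacing each $s^x$ with the word $s$ repeated $m$ times.
Note that $\tau(m) \le \tau(m+1)$ and $\|\tau(m)\|_\nu = \|\tau\|_{\nu[x:=m]}$.

\begin{LEM}\label{lem.terms}
  Let $\calF$ be a set of terms of depth at most $D$ over a finite set $V$ of variables, and let $x \notin V$. There are finitely many terms $\tau_1, \dots, \tau_r$
  of depth at most $2D+1$ over $V \cup \{x\}$, containing $x$ only as an exponent, such that $\calF$ and
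  $\{\tau_j(m) : j \le r,\ m \in \omega\}$ generate the same downward closed set.
\end{LEM}
\begin{proof}
  We use induction on $D$. Every downward closed set of atoms of depth at most $D$ over $V$ is generated by the instances of finitely many atoms
  $\alpha_1,\dots,\alpha_s$ of depth at most~$2D$: treat each color and each outer operator separately, and apply the induction hypothesis to the arguments.
  The set of all words over it is then generated by the instances of $(\alpha_1 \dots \alpha_s)^x$.
  An ideal is generated by the instances of a single $\alpha_i$, because a directed set is not a finite union of smaller downward closed sets.
  Instances increase with $m$, so a concatenation of such sets is generated by the instances of the concatenation of the corresponding terms.
  Now apply Theorem~\ref{thm.words}.
\end{proof}

\begin{PROP}\label{prop.normal}
  Each $\RR_n$ is a wqo under embeddability, and each of its members is bi-embeddable with a layered chain interpretable in~$\calQ$.
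\end{PROP}
\begin{proof}
  Put $D_0 = 0$ and $D_{n+1} = 2D_n+2$. It suffices to prove two claims.

  \medskip

  Claim 1. Every member of $\RR_n$ is bi-embeddable with $\|t\|$ for a term $t$ of depth at most $D_n$ over $\{x_1,\dots,x_n\}$.

  Proof. We use induction on $n$. The case $n=0$, brackets and finite sums are immediate. Consider a sum $\sum_i \|t_i\|$ of one of the other three kinds,
  where the $t_i$ are as in the claim for~$n$. In an $\omega$-sum or $\omega^*$-sum, the wqo property implies that all but finitely many $t_i$ are below infinitely many~$t_j$.
  We split off a finite part, to be concatenated at the end, and assume that every $t_i$ has this property.

  Apply Lemma~\ref{lem.terms} to the set of all $t_i$ with $x = x_{n+1}$, and let $\calU_m = \|\tau_1(m) \dots \tau_r(m)\|$.
  Let $\lhd$ be $<$, $>$ or $\sqsubset$ according to the kind of the sum.
  Each $\|t_i\|$ embeds into all but finitely many~$\calU_m$. Each $\|\tau_j(m)\|$ embeds into infinitely many $\|t_i\|$, and into densely many in the case of a shuffle.
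  Sending summands into distinct summands, one at a time and respecting the order, we get embeddings in both directions between $\sum_i \|t_i\|$ and
  $\sum_{m \in (\omega,\lhd)} \calU_m = \|\sum^\lhd_x \tau_1 \dots \tau_r\|$. This proves Claim~1.

  \medskip

  Claim 2. Every $\|t\|$ is interpretable in $\calQ$.

  Proof. A point of $\|t\|$ is given by an occurrence $p$ of a color in $t$ together with one integer for each sum or power operator enclosing~$p$.
  The only constraint is that the integer for a power with exponent $x$ is less than the integer for the innermost $\sum_x$ enclosing that power;
  if there is no such sum, $p$ contributes no points. Given two distinct points, follow their descriptions from the outside inwards until they first differ, in the choice
  of an atom or of an integer. Their order is decided at that place, by the order of the atoms or by one of $<$, $>$, $\sqsubset$.
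  Their distance $\delta$ is the least index of a bracket enclosing that place, or $d$ if there is none.
  All this depends only on the two occurrences and on the qf-type of the integers in~$\calQ$.
\end{proof}

\subsection{Bounding the rank}

\begin{LEM}\label{lem.blocks}
  Let $I$ be a countable chain and let $\calX_i \in \RR_n$ for $i \in I$. Then $I$ can be partitioned into a scattered chain of intervals $J$ such that
  $\sum_{i \in J} \calX_i \in \RR_{n+1}$ for each~$J$.
\end{LEM}
\begin{proof}
  For $J \subseteq I$ let $D(J)$ be the downward closure of $\{\calX_i : i \in J\}$ in~$\RR_n$. By Proposition~\ref{prop.normal} we may use induction on~$D(I)$.
  Call an interval $J$ \emph{small} if $D(J) \ne D(I)$ or $|J| \le 1$, and \emph{thin} if it can be partitioned into a scattered chain of small intervals.
  Subintervals and scattered sums of thin intervals are thin. If $I$ is thin, we are done by the induction hypothesis.

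  Suppose that $I$ is not thin. Put $i \approx j$ if the closed interval between $i$ and $j$ is thin. This is an equivalence relation whose classes are intervals.
  Each class is thin, being a sum of thin intervals indexed by a subset of~$\ZZ$. Hence there are at least two classes and no two of them are consecutive.
  The interval strictly between two classes therefore contains inequivalent points, so it is not small.
  Thus for every $i \in I$ it contains a $j$ with $\calX_i \hookrightarrow \calX_j$.

  Partition $\QQ$ into dense sets $Q_i$, $i \in I$. Working between two fixed classes, choose points $j(q)$, $q \in \QQ$, one at a time, so that they lie in distinct classes,
  increase with $q$, and satisfy $\calX_i \hookrightarrow \calX_{j(q)}$ for $q \in Q_i$.
  Then $\sum_q \calX_{j(q)}$ is a shuffle which is bi-embeddable with $\sum_{i \in I} \calX_i$. So the partition $\{I\}$ works.
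\end{proof}

Let $\LL_0$ consist of the chains with at most one point, and $\LL_{n+1}$ of the finite sums, $\omega$-sums and $\omega^*$-sums of members of~$\LL_n$.
Each $\LL_n$ is closed under subchains. The next lemma is a form of the oscillation argument of Galvin and Todor\v cevi\'c (see~\cite{tod-osc}),
which also underlies the negative results in~\cite{MS,M-chains}.

\begin{LEM}\label{lem.osc}
  For every countable scattered chain $H$ there is a map $\osc : H^2 \to \omega$ such that for all $m \ge 1$ and $Y \subseteq H$, either $Y \in \LL_{2m}$ or
  $\osc$ takes each of the values $2, 3, \dots, 2m$ on~$Y^2$.
\end{LEM}
\begin{proof}
  Take Hausdorff's tree for $H$ and number its nodes by distinct elements of $\omega$, parents before children.
  Let $N(x)$ be the finite set of the numbers of the nodes containing~$x$. List the symmetric difference of $N(x)$ and $N(y)$ in increasing order, and let $\osc(x,y)$ be the
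  number of maximal runs of consecutive entries coming from the same set.

  Call a node \emph{$0$-large} if it meets $Y$, and \emph{$(j+1)$-large} if some node contained in it (possibly itself) has infinitely many $j$-large children.

  We show by induction on $j$ that $v \cap Y \in \LL_{2j}$ if $v$ is not $j$-large. This is clear for $j=0$. Let $v$ be $j$-large but not $(j+1)$-large.
  The $j$-large nodes inside $v$ form a finitely branching tree with no infinite branch, so there are finitely many of them.
  Hence $v \cap Y$ is a finite sum of singletons and of finite, $\omega$- and $\omega^*$-sums of sets $w \cap Y$ with $w$ not $j$-large. So $v \cap Y \in \LL_{2j+2}$.

  Suppose now that $Y \notin \LL_{2m}$, so that some node $w$ has infinitely many $(m-1)$-large children, and let $2 \le s \le 2m$.
  We build two paths starting at $w$ in $s$ moves, extending them alternately; each gets at most $m$ moves.
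  In its $i$th move a path steps to an $(m-i)$-large child of its current node whose number exceeds all the numbers used so far.
  If this is its last move, it continues to a leaf in~$Y$. Otherwise it continues to a node with infinitely many $(m-i-1)$-large children.
  The paths separate at $w$ and each move contributes one run. So the two leaves have oscillation~$s$.
\end{proof}

\subsection{The characterization}

\begin{THM}\label{thm.layered}
  Let $\calS$ be qf-definable in a layered chain $\calX$. The following are equivalent:
  \begin{enumerate}
    \item[$(i)$] $\calS$ has finite big Ramsey degrees;
    \item[$(ii)$] $t_2(\calS) < \infty$;
    \item[$(iii)$] $\calS$ embeds into $\calS[Y]$ for some $Y$ such that $\calX[Y]$ has finite rank;
    \item[$(iv)$] $\calS$ is bi-embeddable with a structure interpretable in $\calQ$.
  \end{enumerate}
\end{THM}
\begin{proof}
  Embeddings preserve qf-formulas, so $(iii) \Rightarrow (iv)$ follows from Proposition~\ref{prop.normal}. The implication $(iv) \Rightarrow (i)$ is
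  Proposition~\ref{prop.interp}, and $(i) \Rightarrow (ii)$ is trivial.

  $(ii) \Rightarrow (iii)$ Fix $m$ with $2m - 1 > t_2(\calS)$. For $\ell = 0, \dots, d$ we find a set $Y_\ell$ containing a copy of $\calS$ and an integer $n_\ell$
  such that every $E_\ell$-class of $\calX[Y_\ell]$ belongs to~$\RR_{n_\ell}$. Then $Y = Y_d$ is as required. Start with $Y_0 = X$ and $n_0 = 0$.

  Suppose that $Y_\ell$ is given. Each $E_{\ell+1}$-class of $\calX[Y_\ell]$ has the form $[\sum_{i \in I} \calX_i]_{\ell+1}$, where the $\calX_i$ are its $E_\ell$-classes.
  By Lemma~\ref{lem.blocks} we can regroup this sum as a scattered sum of \emph{blocks} belonging to~$\RR_{n_\ell+1}$.
  Put the index chains obtained for the different $E_{\ell+1}$-classes one after another, in order type at most~$\omega$. This gives a scattered chain $H$ indexing all the blocks.
  Let $\pi : Y_\ell \to H$ send each point to the index of its block.

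  Color $(x,y) \in Y_\ell^2$ by $\min(\osc(\pi(x),\pi(y)), 2m)$. Some copy $Y' \subseteq Y_\ell$ of $\calS$ gets fewer than $2m-1$ colors, so $\pi(Y') \in \LL_{2m}$ by Lemma~\ref{lem.osc}.
  Let $Y_{\ell+1}$ be the union of the blocks that meet~$Y'$. Each of its $E_{\ell+1}$-classes is a bracket of a sum of whole blocks indexed by a subchain of~$\pi(Y')$.
  So we can take $n_{\ell+1} = n_\ell + 2m + 2$.
\end{proof}

Let us compare this with~\cite{MT}. A partition of $S$ is a \emph{monomorphic decomposition} if the isomorphism type of a finite substructure depends only on how many
points it has in each block. Theorem~4.8 of~\cite{MT} states that a structure with a finite monomorphic decomposition has finite big Ramsey degrees whenever
the substructures induced on the blocks of its coarsest decomposition do. In this generality the statement fails.

\begin{EX}\label{ex.blocks}
  Let $\calS$ consist of the ordinal $\omega^\omega$, a new point $c$, and the single relation $\{(c,x,y) : x < y < \omega^\omega\}$.
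  Its coarsest monomorphic decomposition has the blocks $\{c\}$ and~$\omega^\omega$. The relation is empty on each block, so both have finite big Ramsey degrees by
  Ramsey's theorem. But every self-embedding of $\calS$ fixes $c$ and preserves the order of~$\omega^\omega$. So $t_n(\calS) \ge t_n(\omega^\omega)$, and $\calS$ does not have finite big Ramsey degrees.
\end{EX}

The argument in~\cite{MT} needs orders on the blocks that jointly define~$\calS$. Such orders exist: by~\cite[Theorem 1.8]{PT}, a structure has a finite monomorphic decomposition if and only if
it is qf-definable in a chain with predicates for the parts of a finite partition into intervals. With these orders the criterion reads as follows.

\begin{COR}\label{cor.fmd}
  Let $\calS$ be qf-definable in a countable chain partitioned into named intervals $B_1, \dots, B_r$. Then $\calS$ has finite big Ramsey degrees if and only if it embeds into
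  $\calS[Y_1 \cup \dots \cup Y_r]$ for some subchains $Y_i \subseteq B_i$, each non-scattered or of finite Hausdorff rank.
\end{COR}
\begin{proof}
  Regard the $B_i$ as colors and take $d=1$. If the $Y_i$ are as stated, then $Y_1 + \dots + Y_r$ has finite rank. Conversely, if this colored chain has finite rank, then it has finite
  big Ramsey degrees. So does each $Y_i$, because self-embeddings preserve colors. Now use Theorems~\ref{thm.chains} and~\ref{thm.layered}.
\end{proof}

\section{Structures of subexponential growth}\label{sec.main}

The first step is to pass to an $\omega$-categorical structure with the same age. Apart from the coloring, this is the standard construction of a model companion.

\begin{LEM}\label{lem.companion}
  Let $\calS$ be a countably infinite structure which has finite big Ramsey degrees or is $\omega$-categorical. Then $\calS$ is a substructure of a countable,
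  $\omega$-categorical, model complete structure $\calM$ with the same age.
\end{LEM}
\begin{proof}
  Let $\Theta$ be the universal theory of $\calS$, and let $\calM$ be a countable existentially closed model of $\Theta$ containing~$\calS$.
  Every existential sentence true in $\calM$ is true in~$\calS$. As the profile is finite, the two ages coincide.

  If an existential formula $\psi$ fails for a tuple of $\calM$, then this tuple satisfies an existential formula contradicting $\psi$ modulo~$\Theta$, because $\calM$ is existentially closed.
  So any $k$ tuples in $M^n$ with distinct existential types satisfy, respectively, existential formulas $\psi_1, \dots, \psi_k$ which are pairwise contradictory modulo~$\Theta$.
  These formulas define disjoint invariant subsets of $S^n$, and each of the subsets meets $Y^n$ for every copy $Y$ of~$\calS$.
  Hence $k$ is at most $t_n(\calS)$, and at most the number of orbits of $\Aut(\calS)$ on~$S^n$.

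  So $\calM$ realizes finitely many existential $n$-types, and each is defined in $\calM$ by one existential formula.
  It follows that the finite maps preserving existential types form a back-and-forth system. Therefore the existential types are the orbits of~$\Aut(\calM)$.
\end{proof}

The second step is the following theorem, which we prove in Section~\ref{sec.structure}.

\begin{THM}\label{thm.structure}
  Let $\calM$ be a countably infinite, $\omega$-categorical, model complete structure of subexponential growth. Then $\calM$ is layered. Moreover, it is
  bi-embeddable with a structure qf-definable in a layered chain of finite rank.
\end{THM}

\begin{THM}\label{thm.main}
  Let $\calS$ be a countably infinite relational structure of subexponential growth. The following are equivalent:
  \begin{enumerate}
    \item[$(i)$] $\calS$ has finite big Ramsey degrees;
    \item[$(ii)$] $\calS$ is layered and $T(\calA,\calS) < \infty$ for all $\calA$ with at most two elements;
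    \item[$(iii)$] $\calS$ is bi-embeddable with a structure qf-definable in a layered chain of finite rank;
    \item[$(iv)$] $\calS$ is bi-embeddable with a structure interpretable in $\calQ$.
  \end{enumerate}
\end{THM}
\begin{proof}
  If $(i)$ holds, then $\calS$ is a substructure of a layered structure by Lemma~\ref{lem.companion} and Theorem~\ref{thm.structure}. This gives~$(ii)$.
  The implications $(ii) \Rightarrow (iii) \Rightarrow (iv) \Rightarrow (i)$ follow from Theorem~\ref{thm.layered} and Propositions~\ref{prop.normal} and~\ref{prop.interp}.
\end{proof}

\begin{COR}
  Every countable $\omega$-categorical structure of subexponential growth has finite big Ramsey degrees.
\end{COR}
\begin{proof}
  It is bi-embeddable with the structure $\calM$ of Lemma~\ref{lem.companion}, since both are $\omega$-categorical and have the same age.
  By Theorem~\ref{thm.structure} it satisfies condition~$(iii)$.
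\end{proof}

For polynomial growth, points and pairs alone decide the matter.

\begin{COR}\label{cor.poly}
  A countable structure $\calS$ with polynomially bounded profile has finite big Ramsey degrees if and only if $t_2(\calS) < \infty$.
\end{COR}
\begin{proof}
  Let $t_2(\calS) < \infty$. The \emph{kernel} of $\calS$ is the set of points whose removal changes the age. It is contained in every copy of $\calS$, so it has at most $t_1(\calS) < \infty$ elements.
  By a theorem of Pouzet~\cite[Section 2.4]{pouzet}, a structure with finite kernel and polynomially bounded profile is \emph{almost multichainable}. This means that
  $S = F \cup (V \times L)$, with $F$ and $V$ finite and $L$ a chain, and that every partial isomorphism of $L$, acting identically on $F$ and $V$, induces a partial isomorphism of~$\calS$.
  Such a structure is layered, with the sets $V \times \{l\}$ as $E_1$-classes and with colors naming the elements of $F$ and~$V$. So Theorem~\ref{thm.layered} applies.
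\end{proof}

The product Ramsey theorem for chains from~\cite{MT} extends as well.

\begin{COR}
  Let $\calS_1, \dots, \calS_r$ be countable structures with finite big Ramsey degrees, each layered or of subexponential growth. For all $n_1, \dots, n_r$ there is a $t$ such that
  every finite coloring of $\prod_i S_i^{n_i}$ takes at most $t$ colors on $\prod_i Y_i^{n_i}$ for some copies $Y_i$ of~$\calS_i$.
\end{COR}
\begin{proof}
  The disjoint union of the $\calS_i$, with predicates for the parts, is bi-embeddable with a structure interpretable in~$\calQ$. Apply Proposition~\ref{prop.interp}.
\end{proof}

\section{A structure theorem for subexponential growth}\label{sec.structure}

Throughout this section $\calM$ is as in Theorem~\ref{thm.structure} and $G = \Aut(\calM)$.
We show that all the order present in $\calM$ is carried by chains of finite sets, as in the chain of pairs.
Collapsing these chains leaves a monadically stable structure, to which Theorem~\ref{thm.lachlan} applies.

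\subsection{The tools}

From any infinite sequence of tuples of equal length, and for any finite $F \subseteq M$, one can \emph{extract} a sequence in $\calM$ which is indexed by $\QQ$ and indiscernible over $F$,
and whose finite increasing subsequences are $G$-conjugate over $F$ to increasing subsequences of the given one. This follows from Ramsey's theorem, compactness and $\omega$-categoricity.
In an indiscernible sequence of tuples without repeated entries, two different terms can share an element only in a coordinate that is constant along the sequence.

A \emph{grid} consists of a finite set $F \subseteq M$, its \emph{base}, and a sequence $(a_i)_{i \in \QQ}$ of nonempty tuples, its \emph{rows}, which is indiscernible over $F$
and whose entries are all distinct and outside~$F$. (Thus a grid induces an almost multichainable structure.)
Every nonconstant indiscernible sequence gives a grid, after we delete repeated coordinates and move the constant ones to the base.
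We often treat a tuple as the set of its entries.

Fix a grid. A \emph{piece} is a finite subset of the union of the rows. A bijection $f : B \to B'$ between pieces is a \emph{congruence} if
$f \cup \id_Z$ is a partial isomorphism, where $Z$ consists of $F$ and all the rows indexed outside a bounded interval that contains the indices of the rows meeting $B \cup B'$.
By indiscernibility the choice of the interval is irrelevant. Moving a piece by an increasing map of the row indices is a congruence, which we call a \emph{shift}.

A \emph{placement} of a finite set is an injection of it into the union of the rows. For placements of the same set, write $p \equiv p'$ if $p' \circ p^{-1}$ is a congruence.
The \emph{product} $p \cdot q$ is the placement of the disjoint union of the two domains obtained by shifting $p$ so that all its rows precede those of~$q$.
It follows directly from the definition of a congruence that the product respects $\equiv$ and is associative up to $\equiv$, and that both $\equiv$ and the product are compatible with
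restriction to subsets. We identify a piece with its inclusion map.

Pieces $B$ and $B'$ \emph{commute} if $B \cdot B' \equiv B' \cdot B$ as placements of their formal disjoint union. In particular, $B$ commutes with itself if interchanging two successive shifts of $B$ is a congruence.
Commutation is invariant under congruences and passes to subsets.
A \emph{cut} of $B$ is a set $D \subseteq B$ with $B \equiv D \cdot (B \setminus D)$. A nonempty piece $B$ is \emph{irreducible} if its only cuts are $\0$ and~$B$.
An irreducible piece lies in a single row, and congruences preserve cuts.

\begin{LEM}\label{lem.factors}
  The maximal irreducible subsets of a piece $B$, called its \emph{factors}, partition $B$ and can be listed so that $B \equiv B_1 \cdots B_n$.
  Two factors that do not commute appear in the same order in all such lists.
\end{LEM}
\begin{proof}
  Cutting repeatedly, we get $B \equiv B_1 \cdots B_n$ with every $B_j$ irreducible. Each $B_1 \cup \dots \cup B_j$ is a cut of $B$, and cuts restrict to cuts of subsets.
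  So every irreducible subset of $B$ lies in a single~$B_j$. The second statement follows by restricting to the union of the two factors.
\end{proof}

The growth assumption enters through the next lemma.

\begin{LEM}\label{lem.trace}
  Two irreducible pieces which do not commute are congruent.
\end{LEM}
\begin{proof}
  Suppose that $B$ and $B'$ are irreducible, do not commute and are not congruent. These assumptions say that finitely many bijections fail to be congruences.
  So they remain true if congruences are computed in a suitable finite sublanguage, and we work in that sublanguage.
  Let $r$ bound its arities, and let $Z_0$ consist of $F$ and $r$ rows on each side of the interval~$(0,1)$. Put $c = |Z_0|$.
  A bijection $f$ between pieces lying in $(0,1)$ is a congruence as soon as $f \cup \id_{Z_0}$ is a partial isomorphism.

  For each word $w \in \{B,B'\}^n$ take a piece $P_w$ in $(0,1)$ realizing the corresponding product. A congruence $P_w \to P_{w'}$ maps factors to factors of the same kind.
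  By Lemma~\ref{lem.factors} it preserves the relative order of any two factors of different kinds. This forces $w = w'$.
  Hence the $2^n$ structures on the sets $P_w \cup Z_0$, with the points of $Z_0$ named, are pairwise non-isomorphic. They have at most $N = n\max(|B|,|B'|) + c$ points. Therefore
  $2^n \le N^c \sum_{j \le N} \varphi_\calM(j) = 2^{o(n)}$, a contradiction.
\end{proof}

\subsection{Cells}

\begin{DEF}
  A \emph{cell of a grid} is an irreducible piece which does not commute with itself. A \emph{cell} is a subset of $M$ which is a cell of some grid.
  Two cells are \emph{adjacent} if they are cells of a common grid in which they do not commute.
\end{DEF}

By Lemma~\ref{lem.trace}, two irreducible pieces which do not commute are adjacent cells of the same size.

\begin{LEM}\label{lem.insert}
  Let $u$ be a cell of a grid with base $F$, and let $X$ be a finite subset of $M$ containing $u \cup F$. Then there are pairwise disjoint cells $v_1, \dots, v_m \subseteq X \setminus F$, all adjacent to $u$, such that:

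  $(a)$ with suitable enumerations of the $v_j$, the sequence $v_1, \dots, v_m$ is qf-indiscernible over $X \setminus \bigcup_j v_j$;

  $(b)$ every cell of the grid which is contained in $X$ and does not commute with $u$ is among the $v_j$, and two such cells lying in different rows are listed in the order of their rows.

  Moreover:

  $(c)$ there are embeddings $e, e' : \calM[X] \hookrightarrow \calM$ which agree on $X \setminus u$ and satisfy $e'(u) \cap e(X) = \0$.
\end{LEM}
\begin{proof}
  We first build a new grid containing all of~$X$. Let $P$ be the union of the rows that meet $X$, and let $\bar x$ enumerate $X \cup P$.
  For $j \in \omega$ choose $\sigma_j \in G$ which fixes $F$ pointwise and shifts $P$ into the rows indexed by $(j,j+1)$.
  Extract an indiscernible sequence over $F$ from $(\sigma_j \bar x)_{j}$. After applying an automorphism fixing $F$, its term with index $0$ is~$\bar x$.
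  This gives a grid with base $F' \supseteq F$ whose row with index $0$ contains $P$ and $B = X \setminus F'$.

  The coordinates of the new grid that come from $P$ form, over $F$, a copy of the old grid with its rows taken in consecutive groups.
  So every equivalence between products of subsets of $P$ that holds in the new grid also holds in the old one.
  In particular, subsets of $P$ that were irreducible stay irreducible, and those that did not commute still do not commute.

  In the new grid, list the factors of $B$ as in Lemma~\ref{lem.factors}, and let $v_1, \dots, v_m$ be those that do not commute with $u$, in their order.
  By Lemma~\ref{lem.trace} they are cells adjacent and congruent to~$u$. Enumerate them by means of congruences from~$u$.
  The other factors commute with $u$, hence with every~$v_j$. So $B \equiv v_1 \cdots v_m \cdot B'$, where $B'$ is the union of the other factors.
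  Restricting this to $B'$ and any $s$ of the $v_j$ always gives a placement equivalent to $u \cdots u \cdot B'$, with $s$ copies of~$u$. This proves~$(a)$.

  Let $v$ be a cell as in~$(b)$. It is irreducible in the new grid, and the factor containing it does not commute with~$u$.
  So this factor is some $v_j$, and $v = v_j$ because both have size~$|u|$. Let $v$ and $v'$ be two such cells, with $v$ in an earlier row of the old grid.
  If $v'$ were listed first, we would have $v \cup v' \equiv v' \cdot v$ in the new grid, hence in the old one. Then $v$ and $v'$ would commute in the old grid,
  where both are congruent to~$u$. This is impossible, which proves~$(b)$.

  For $(c)$, let $e$ fix $X \cap F'$ and shift the factors of $B$ into distinct rows, in their order. By $(b)$, $u$ is one of the factors.
  Obtain $e'$ from $e$ by moving the row of $u$ slightly.
\end{proof}

\begin{LEM}\label{lem.duplicate}
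  For every cell $u$ and every finite $X \supseteq u$ there is an embedding $g : \calM[X] \hookrightarrow \calM$ which is the identity on $X \setminus u$ and satisfies $g(u) \cap X = \0$.
\end{LEM}
\begin{proof}
  By model completeness there is a finite $X' \supseteq X$ such that every embedding $\calM[X'] \hookrightarrow \calM$ agrees on $X$ with an automorphism.
  We may assume that $X'$ contains the base of a grid for~$u$. Take $e, e'$ for $X'$ from Lemma~\ref{lem.insert}$(c)$, and $\alpha \in G$ with $\alpha \circ e$ the identity on~$X$.
  Let $g$ be the restriction of $\alpha \circ e'$ to~$X$.
\end{proof}

\begin{PROP}\label{prop.disjoint}
  Distinct cells are disjoint.
\end{PROP}
\begin{proof}
  Call a grid a \emph{rod} if its rows are cells of it. Every cell $u$ is a row of a rod. Indeed, in a grid for $u$ keep only the coordinates occupied by $u$ and only the rows in a bounded open interval around its row.
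  Then add to the base finitely many of the original rows outside that interval, enough to witness that $u$ is irreducible and does not commute with itself.

  \medskip

  Claim 1. Let $u$ be a row of a rod with base $F$, and let $u'$ be a cell which meets $u$ but not~$F$. Then $u \subseteq u'$.

  Proof. Let the rows be $u_i$, with $u = u_0$. Passing to a subinterval and reindexing, we may assume that $u'$ meets no other row.
  Suppose that $y = u \cap u'$ is a proper subset of~$u$. For an injection $\theta : u \setminus y \to u_1$ the map $\id_y \cup \theta$ is not a congruence, because $y$ is a cut of its image
  but not of~$u$. There are finitely many such~$\theta$. So there is a set $Z$, consisting of $F$ and finitely many rows indexed outside $[0,1]$, such that
  \begin{equation}\label{eq.theta}
    \text{no map } \id_{Z \cup y} \cup \theta \text{ is a partial isomorphism.}
  \end{equation}
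  Take $g$ from Lemma~\ref{lem.duplicate} for the cell $u'$ and the set $Z \cup u_0 \cup u_1 \cup u'$. It is the identity on $Z \cup (u_0 \setminus y) \cup u_1$.
  Apply Lemma~\ref{lem.insert} to $u$ and $X = Z \cup u_0 \cup u_1 \cup g(y)$. The list $v_1, \dots, v_m$ contains all the rows included in $X$, in their order.
  It contains nothing else, since $|g(y)| < |u|$. So $u_0$ and $u_1$ are consecutive in it, and by $(a)$ there is a partial isomorphism $h$ which is the identity on $Z \cup g(y)$ and maps $u_0$ onto~$u_1$.
  Now $g^{-1} \circ h \circ g$ is defined on $Z \cup u_0$, is the identity on $Z \cup y$, and maps $u_0 \setminus y$ into~$u_1$. This contradicts~\eqref{eq.theta} and proves Claim~1.

  \medskip

  Claim 2. If $x$ belongs to a cell $u$, then $u$ has finitely many conjugates over~$x$.

  Proof. Let $F$ be the base of a rod through $u$, and suppose that the claim fails. Take conjugates of the pair $(u,F)$ over $x$ with distinct first members, and extract an indiscernible sequence over~$x$.
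  Two of its terms $(u^0,F^0)$ and $(u^1,F^1)$ satisfy $u^0 \ne u^1$ and $x \in u^0 \cap u^1$. They share elements only in constant coordinates, so $u^1 \cap F^0 = \0$.
  By Claim~1 we get $u^0 \subseteq u^1$, which is absurd as the sizes are equal. This proves Claim~2.

  \medskip

  Now let $u$ and $u'$ be cells with a common point $x$, and let $F$ be the base of a rod through~$u$.
  If $u'$ met $F$, then $u'$ would have finitely many conjugates over $F$ by Claim~2, and hence so would~$x$. But $x$ has a conjugate over $F$ in every row.
  So Claim~1 gives $u \subseteq u'$, and $u = u'$ by symmetry.
\end{proof}

\subsection{Components}

A \emph{component} is a connected component of the adjacency graph on the set of all cells. It is infinite, since a cell of a grid is adjacent to its shifts, and its cells have a common size.
The relations ``in the same cell'' and ``in the same component'' are $G$-invariant, hence definable. As $G$ has finitely many orbits on $M$, the sizes of the cells are bounded.

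A \emph{chaining} of a component $C$ consists of a linear order on $C$ and an enumeration of each of its cells, such that the resulting sequence of tuples is qf-indiscernible over $M \setminus \bigcup C$.
The last step of the next proof is the classical argument that monomorphy implies chainability (compare~\cite{PT}).

\begin{PROP}\label{prop.chaining}
  Every component has a chaining.
\end{PROP}
\begin{proof}
  Fix a finite $W \subseteq M \setminus \bigcup C$. Call finite sets $P, P' \subseteq C$ \emph{alike} if some partial isomorphism fixes $W$ pointwise and maps the cells in $P$ onto the cells in~$P'$.

  Suppose that $P'$ arises from $P$ by replacing a cell $u$ with an adjacent cell $v \notin P$. Take a grid witnessing the adjacency, with base $F$, and apply Lemma~\ref{lem.insert} to
  $X = W \cup \bigcup P \cup v \cup F$. Both $u$ and $v$ are among the $v_j$, and every $v_j$ belongs to $P \cup \{v\}$ by Proposition~\ref{prop.disjoint}.
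  Map the list $v_1, \dots, v_m$ with $v$ omitted to the list with $u$ omitted, preserving the order, and fix the rest of $W \cup \bigcup P$.
  By Lemma~\ref{lem.insert}$(a)$ this shows that $P$ and $P'$ are alike.

  In a connected graph, any two finite sets of vertices of equal size are joined by a sequence of such replacements: pushing along a path trades any member for any non-member.
  So any two finite subsets of $C$ of equal size are alike.
  By Ramsey's theorem, $C$ contains arbitrarily long finite sequences of enumerated cells which are qf-indiscernible over~$W$.
  Hence every finite $P \subseteq C$ can be ordered and enumerated so as to be qf-indiscernible over~$W$.
  There are finitely many ways of doing so, and they restrict to smaller $P$ and~$W$. By K\H onig's lemma, $C$ has a chaining.
\end{proof}

The \emph{type} of a chaining of $C$ records, for each $m$, the qf-type over $M \setminus \bigcup C$ of $m$ increasing enumerated cells.
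Given two chainings, Ramsey's theorem provides an infinite subset of $C$ on which their orders are equal or opposite and their enumerations differ by a fixed permutation.
So if the cells of $C$ have size $s$, its chainings have at most $2 \cdot s!$ types.

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm.structure}]
  Call a point of $M$ \emph{ordinary} if it lies in no cell. Let $N$ consist of the ordinary points and of all pairs $(C,\tau)$, where $C$ is a component and $\tau$ is the type of a chaining of~$C$.
  We say that $(C,\tau)$ \emph{lies over} $C$, and that an ordinary point lies over itself. The fibers of this projection have bounded finite size.
  So the natural action of $G$ on $N$ has finitely many orbits on each~$N^n$.

  An \emph{$m$-sample} of $(C,\tau)$, for $m \ge 1$, is the concatenation of $m$ increasing enumerated cells from a chaining of type~$\tau$. An ordinary point is its own sample.
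  A tuple from $N$ is \emph{separated} if no two of its entries lie over the same point or component.
  The \emph{$m$-pattern} of a separated tuple consists of the cell sizes of its entries ($0$ for ordinary points) and the qf-type in $\calM$ of the concatenation of their $m$-samples.
  It does not depend on the samples, because these can be changed one component at a time.
  Let $\calN$ be the structure on $N$ which has, for every $m$ and every $m$-pattern, the set of separated tuples with that pattern as a relation.
  Then $G$ acts by automorphisms, so $\calN$ is finite or $\omega$-categorical.

  \medskip

  Claim 1. $\calN$ is monadically NIP.

  Proof. By Theorem~\ref{thm.BL}$(a)$, $\calM$ is monadically NIP. It suffices to consider finitely many relations of $\calN$, which involve only $m'$-patterns with $m' \le m$, say.
  Choose pairwise disjoint $m$-samples for all the elements of $N$, and number the elements of each fiber.
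  Color each point of a sample by the number of the element it samples, by the cell size, and by its position in the sample. This uses finitely many colors.
  Represent each element of $N$ by the first point of its sample. Since lying in the same component is definable, the sample is definable from its first point in the colored structure~$\calM$.
  Hence so are the given relations of~$\calN$. This proves Claim~1.

  \medskip

  Claim 2. No atomic formula has the order property in $\calN$.

  Proof. Otherwise, by $\omega$-categoricity, there are an atomic formula $\rho$, given by some $m$-pattern, and tuples $\bar c_i, \bar d_i$, $i \in \omega$, with $\rho(\bar c_i,\bar d_j) \Leftrightarrow i < j$.
  Since the fibers are finite, we can pass to a subsequence in which each coordinate of $\bar c_i \bar d_i$ has a fixed cell size and is either constant or \emph{moving}.
  Here moving means that its $i$th value lies over a point or component over which no entry of $\bar c_j \bar d_j$ lies, for all $j \ne i$.
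  We may also assume that the coincidences among the projections of the entries of $\bar c_i \bar d_i$ do not depend on~$i$.
  The tuple of arguments of $\rho(\bar c_i,\bar d_j)$ is separated for $i < j$, and therefore also for $i > j$.

  Fix an $m$-sample for each element of $N$, and let $w_i$ be the concatenation of the samples of the entries of~$\bar c_i \bar d_i$.
  Then $(w_i,w_j)$ and $(w_j,w_i)$ have different qf-types in $\calM$ for $i<j$. Extract an indiscernible sequence from $(w_i)$ and consider the resulting grid.
  Its row $a_0$ does not commute with itself. Its rows come from the moving coordinates, so no component meets two different rows.

  If all pairs of factors of $a_0$, equal or not, commuted, then $a_0$ would commute with itself. So by Lemma~\ref{lem.trace} some factor of $a_0$ is a cell of the grid.
  This cell is adjacent to its shift in $a_1$, so its component meets two rows. This contradiction proves Claim~2.

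  \medskip

  By Theorems~\ref{thm.BL}$(b)$ and~\ref{thm.lachlan}, $\calN$ is qf-definable from a finite coloring and finitely many nested equivalence relations. (If $\calN$ is finite this is trivial.)
  Using Proposition~\ref{prop.chaining}, choose one chaining of each component $C$, and let $\tau_C$ be its type. Let $N_0$ consist of the ordinary points and the pairs $(C,\tau_C)$.
  Order $N_0$ so that the classes of the equivalence relations become intervals and, inside each class, the classes of the next finer relation are arranged in order type at most~$\omega$.
  Here we count equality and the full relation among these relations.
  We obtain a layered chain $\calX_0$, with distance $\delta_0$, in which $\calN[N_0]$ is qf-definable.

  Form a layered chain $\calX$ on $M$ by replacing each $(C,\tau_C)$ with the points of $\bigcup C$, ordered by the chosen chaining and, inside a cell, by its enumeration.
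  For distinct points put $\delta = 1$ inside a cell, $\delta = 2$ between different cells of a component, and $\delta = \delta_0 + 2$ otherwise.
  The color of a point records the color of the corresponding element of $N_0$, the size of its cell, and its position in the cell.

  Let $\bar x \in M^n$. Its qf-type in $\calX$ determines the qf-type in $\calX_0$ of the separated tuple of those elements of $N_0$ to which its entries correspond.
  So it determines the $n$-pattern of that tuple. It also determines, within each component, the order of the cells met by $\bar x$ and the positions of the entries in these cells.
  Replacing these cells by initial cells of the $n$-samples, one component at a time, does not change the qf-type in~$\calM$.
  Hence the qf-type of $\bar x$ in $\calX$ determines its qf-type in~$\calM$. As the language of $\calX$ is finite, $\calM$ is qf-definable in~$\calX$.

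  Finally, let $\calX'$ be formed like $\calX$, but with the cells of each component replaced by a $\QQ$-indexed sequence of cells colored in the same way.
  In $\calX'$ a cell belongs to $\RR_2$, a component belongs to $\RR_4$, and each further layer costs one sum and one bracket. So $\calX'$ has finite rank.
  Clearly $\calX$ embeds into $\calX'$, and the two have the same age because components are infinite.
  The formulas defining $\calM$ in $\calX$ therefore define in $\calX'$ a structure $\calM'$ which contains a copy of $\calM$ and has the same age.
  Since $\calM$ is $\omega$-categorical, $\calM'$ embeds into~$\calM$.
\end{proof}

\section{Structures of exponential growth}\label{sec.sharp}

The growth assumption in Theorem~\ref{thm.main} is best possible in the following sense.

\begin{THM}
  For every $c > 1$ there is a countable structure in a finite language, with profile $O(c^n)$, which has finite big Ramsey degrees but satisfies none of the conditions
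  $(ii)$, $(iii)$, $(iv)$ of Theorem~\ref{thm.main}.
\end{THM}
\begin{proof}
  Let $B$ be the tree of finite binary words, and let $x \wedge y$ be the longest common prefix of $x$ and~$y$. Write $R(x,y,z)$ if $x \wedge y$ is a proper prefix of $y \wedge z$.
  Let $\calS_k$ be the structure on $B \times \{1,\dots,k\}$ with predicates for the second coordinate, the equivalence relation of having the same first coordinate, and the $3k$-ary relation
  $\{\hat x \hat y \hat z : R(x,y,z)\}$, where $\hat x = ((x,1),\dots,(x,k))$.

  An $n$-element substructure is determined by the numbers of its incomplete classes of each kind and by the relation $R$ on its complete classes.
  The latter is described by a rooted tree with at most $2n/k$ vertices, some of them marked. So the profile is $O(n^{2^k} 64^{n/k})$, which is $O(c^n)$ for large~$k$.

  A standard consequence of Milliken's theorem~\cite{milliken} (see~\cite[Chapter 6]{tod-book}) is that for each $n$ there is a $t$ such that every finite coloring of $B^n$ takes at most $t$ colors
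  on $U^n$ for some infinite strong subtree~$U$. Since $U \times \{1,\dots,k\}$ is a copy of $\calS_k$, this structure has finite big Ramsey degrees.

  Suppose that $\calS_k$ is layered or embeds into a structure interpretable in $\calQ$; each of $(ii)$--$(iv)$ implies this.
  Layered chains and $\calQ$ have finite languages of arity at most two. So there is a finite coloring of $B^2$ such that $R(x,y,z)$ depends only on the colors of $(x,y)$, $(x,z)$ and~$(y,z)$.
  Call $(x,y)$ \emph{good} if $x$ and $y$ are incomparable, $x$ is lexicographically smaller and shorter than $y$, and the letter of $y$ following its first $|x|$ letters is~$0$.
  Every good pair occupies the positions $0$ and $10$ in a strong subtree with three levels.
  By Milliken's theorem all good pairs have the same color in some infinite strong subtree, which we identify with~$B$.
  In each of the triples $(000,\,1000,\,11000)$ and $(000,\,0100,\,10000)$ all three pairs are good. But $R$ holds for the first triple and fails for the second, a contradiction.
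\end{proof}

Two questions remain open. The proof that a structure with finite big Ramsey degrees and subexponential growth is layered uses the degrees of all its finite substructures, whereas for polynomial growth
pairs suffice (Corollary~\ref{cor.poly}).

\paragraph{Open problem 1.} Is every countable structure of subexponential growth with $t_2 < \infty$ layered?

\paragraph{Open problem 2.} Characterize the countable structures with exponentially bounded profile that have finite big Ramsey degrees.

\end{document}
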